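\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lra}{\leftrightarrows}
\newcommand{\wt}{\widetilde}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\capP}{cap_{pos}}
\DeclareMathOperator{\capN}{cap_{nondeg}}
\DeclareMathOperator{\capS}{cap_{exp-stab}}
\DeclareMathOperator{\runs}{runs}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{How many steady states can a small reaction network have?}
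\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joshi and Shiu determined which mass-action networks with two reactions, each possibly reversible, admit more than one positive steady state. We replace their criteria by an exact count. For every such network, with any number of species, we find the maximum numbers of positive, of nondegenerate, and of exponentially stable steady states. These are read off from the signs of partial sums of stoichiometric coefficients. As a consequence, we complete the answer to Joshi and Shiu's question of which of these networks are multistable. We then disprove their nondegeneracy conjecture, which asserts that the first two maxima agree for every network for which the first is finite. In fact, we determine all pairs of finite values of these two maxima: whenever $2\le n\le N$, some at-most-bimolecular network has maximum $N$ for positive steady states and maximum $n$ for nondegenerate ones.
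\end{abstract}

\section{Introduction}

The stable steady states of a biochemical switch are the positions that the switch can take. Hence, once a network is known to be multistationary, a counting problem remains:

\begin{question}\label{q:main}
Under mass-action kinetics, how many positive steady states can a given network have in one compatibility class? How many can be nondegenerate, and how many can be stable?
\end{question}

Joshi and Shiu~\cite{JS} counted the steady states of networks with one species. For networks with two reactions, each possibly reversible, they decided whether two steady states are possible, building on work of Boros. They asked which of these networks are multistable \cite[Question~6.2]{JS}. They also conjectured that, for any network, a finite maximum number of positive steady states can be attained by nondegenerate ones \cite[Conjecture~2.3]{JS}.

Here we answer Question~\ref{q:main} for all networks with two possibly reversible reactions, and we settle the conjecture. In informal terms, our results are as follows.
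{\em
\begin{enumerate}
\item Let $G$ consist of two reactions that point in opposite directions, each possibly reversible. Subtract one reactant from the other, order the species, and form partial sums of the coordinates. Attach a $-1$ at an end of this sequence for each reversible reaction. The maximum number of nondegenerate positive steady states of $G$ is the largest number of blocks of constant sign in such a sequence. The maximum number of stable ones is the largest number of negative blocks.
\item There is a network whose maximum number of positive steady states is $N<\infty$, and whose maximum number of nondegenerate ones is $n$, if and only if $n=N\le1$ or $2\le n\le N$.
\end{enumerate}}
\noindent
The exact statements are Theorems~\ref{thm:main} and~\ref{thm:pairs}; the sequences are described in Definition~\ref{def:word}.

Several authors have extended the results of~\cite{JS}. Shiu and de Wolff~\cite{SdW} treated nondegenerate multistationarity in the reversible cases with two species. Pantea and Voitiuk~\cite{PV}, following Lin, Tang, and Zhang~\cite{LinTZ}, classified the multistationary and the nondegenerately multistationary networks with one-dimensional stoichiometric subspace. Less is known beyond two steady states. For two \emph{irreversible} reactions, and assuming that the number of steady states is always finite, there are criteria for three steady states~\cite{LinTZ} and, due to Liang, Tang, and Zhang, for multistability~\cite{LiangTZ}. In the reversible cases, Tang and Xu~\cite{TX} found the smallest multistable networks. Theorem~\ref{thm:main} covers every number of steady states, allows reversible reactions, and needs no finiteness assumption.

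The nondegeneracy conjecture was proved by Tang and Zhang~\cite{TZ} for networks with one-dimensional stoichiometric subspace. For those networks they also related the maximum number of stable steady states to the maximum number of all positive ones. Feliu, Henriksson, and Pascual-Escudero~\cite{FHP} proved the conjecture for two steady states (see Lemma~\ref{lem:FHP}). Theorem~\ref{thm:pairs} shows that their result is the most that is true in general: no finite number of steady states forces a third nondegenerate one.

Two ideas from real algebraic geometry underlie our work. The first is the Descartes' rule of signs for circuits of Bihan, Dickenstein, and Forsg{\aa}rd~\cite{BDF}, which is stated in terms of partial sums and is shown to be sharp by Viro's method. When both reactions are irreversible, our upper bound on the number of steady states is an instance of their rule, and our lower bound uses a degeneration of the same kind. With reversible reactions, the steady-state equation has three or four terms and is not of the form that their rule treats. The new ingredient is a rule of signs for this equation (Lemma~\ref{lem:upper}). The second idea is Gale duality, due to Bihan and Sottile~\cite{BS} and developed for networks by Banaji and Feliu~\cite{BF}. It is normally used to simplify a given network. We use it in reverse, to build networks with prescribed behavior.

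Section~\ref{sec:background} fixes notation. Section~\ref{sec:two} counts the steady states of networks with two possibly reversible reactions, and Section~\ref{sec:conj} disproves the nondegeneracy conjecture. We close with open questions in Section~\ref{sec:discussion}.

\section{Background}\label{sec:background}

Our terminology follows~\cite{JS}.

\subsection{Chemical reaction systems}

A \emph{reaction network} $G$ with $s$ species is a finite set of \emph{reactions} $y\to y'$, where the \emph{reactant} $y$ and the \emph{product} $y'$ are distinct elements of $\Z^s_{\ge0}$, called \emph{complexes}. A reaction is \emph{reversible} if its reverse is also in $G$. The network is \emph{at-most-bimolecular} if the coordinates of each of its complexes sum to at most~$2$. Positive \emph{rate constants} $\kappa$ define the mass-action system
\[
\frac{dx}{dt}~=~f_\kappa(x)~:=~\sum_{y\to y'\in G}\kappa_{y\to y'}\,x^y\,(y'-y),\qquad x^y:=x_1^{y_1}\cdots x_s^{y_s}.
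\]
The \emph{reaction vectors} $y'-y$ span the \emph{stoichiometric subspace} $S$. The \emph{compatibility classes} are the sets $(c+S)\cap\R^s_{\geq0}$ with $c\in\R^s_{>0}$.

\subsection{Steady states}

A \emph{positive steady state} is a zero $x\in\R^s_{>0}$ of $f_\kappa$. Positive steady states can exist only if $G$ is \emph{consistent}, that is, some combination of all the reaction vectors with positive coefficients is zero. A steady state $x$ is \emph{nondegenerate} if $df_\kappa(x)|_S\colon S\to S$ is invertible, and \emph{exponentially stable} if all eigenvalues of this map have negative real part. We write
\[
\capP(G)~\ge~\capN(G)~\ge~\capS(G)
\]
for the maximum numbers, over all rate constants and compatibility classes, of positive, nondegenerate positive, and exponentially stable positive steady states in one class. The network is \emph{multistationary}, \emph{nondegenerately multistationary}, or \emph{multistable} if the respective number is at least~$2$.

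\begin{conjecture}[Nondegeneracy conjecture~\cite{JS}]\label{conj}
Every network $G$ with $\capP(G)<\infty$ satisfies $\capN(G)=\capP(G)$.
\end{conjecture}

\begin{lemma}[{\cite[Theorem~C]{FHP}}]\label{lem:FHP}
If $\capN(G)\ge1$ and $2\le\capP(G)<\infty$, then $\capN(G)\ge2$.
\end{lemma}

Suppose that $S=\R v$ is a line. The positive part of a compatibility class is then $\{c+zv\mid z\in I\}$ for an open interval $I$, and
\begin{equation}\label{eq:g}
f_\kappa(c+zv)~=~g(z)\,v
\end{equation}
for a polynomial $g$. The positive steady states in the class are the zeros of $g$ in $I$. Differentiating~\eqref{eq:g} shows that such a zero is nondegenerate exactly when $g'(z)\neq0$, and exponentially stable exactly when $g'(z)<0$.

\section{Networks with two possibly reversible reactions}\label{sec:two}

We call $G$ a \emph{2-edge network} if
\[
\{y\to y',~\wt y\to\wt y'\}~\subseteq~G~\subseteq~\{y\lra y',~\wt y\lra\wt y'\},\qquad\text{where }\{y,y'\}\ne\{\wt y,\wt y'\}.
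\]
Let $\rho\in\{0,1,2\}$ denote the number of reversible pairs in $G$.

Two cases are easy. If $G$ is not consistent, it has no positive steady states. If $G$ is consistent and $\dim S=2$, then $\rho=2$, and the deficiency zero theorem~\cite{Feinberg} gives exactly one positive steady state in each class. Both pairs are balanced at this steady state. So the Jacobian matrix there is a negative combination of the matrices $uu^\top{\rm diag}(1/x)$, for $u=y'-y$ and $u=\wt y'-\wt y$. It is negative definite on $S$ for the inner product given by ${\rm diag}(1/x)$, and so all three maxima equal~$1$. The same holds for a single reversible pair. Thus we need only consider consistent 2-edge networks with $\dim S=1$.

\subsection{Main results}

Let $S=\R v$, and set
\[
L:=\{i\mid v_i>0\},\qquad R:=\{i\mid v_i<0\},\qquad l:=|L|,\qquad m:=|L|+|R|.
\]
A reaction is \emph{forward} if its reaction vector is a positive multiple of $v$, and \emph{backward} otherwise.

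\begin{definition}
An \emph{opposing pair} of $G$ consists of a forward reaction and a backward reaction of $G$ that are not reverses of each other. If their reactants are $y^+$ and $y^-$, respectively, then the \emph{reactant difference} of the pair is $w:=y^+-y^-$.
\end{definition}

There is exactly one opposing pair if $\rho\le1$, and there are two if $\rho=2$.

\begin{definition}\label{def:word}
Choose an opposing pair, an ordering $i_1,\dots,i_l$ of $L$, and an ordering $j_1,\dots,j_{m-l}$ of $R$. The resulting \emph{word} of $G$ is the sequence $\sigma=(\sigma_0,\sigma_1,\dots,\sigma_{m+1})$ given by
\[
\sigma~=~\Big(\sigma_0,~~\underbrace{w_{i_1},~w_{i_1}+w_{i_2},~\dots,~\sum_{i\in L}w_i}_{l\text{ entries}}\,,~~
\underbrace{-\sum_{j\in R}w_j,~\dots,~-w_{j_1}-w_{j_2},~-w_{j_1}}_{m-l\text{ entries}}\,,~~\sigma_{m+1}\Big).
\]
Here $\sigma_0=-1$ if the backward reaction of the pair is reversible, and $\sigma_0=0$ if not. Likewise, $\sigma_{m+1}=-1$ if the forward reaction is reversible, and $\sigma_{m+1}=0$ if not.

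A \emph{run} of a sequence is a maximal block of consecutive entries of equal sign, after the zeros have been deleted. We write $\runs(\sigma)$ for the number of runs, and $\runs^-(\sigma)$ for the number of negative runs.
\end{definition}

Replacing $v$ by $-v$ reverses every word, so the choice of $v$ does not affect these numbers.

\begin{theorem}[Number of steady states of networks with two possibly reversible reactions]\label{thm:main}
Let $G$ be a consistent 2-edge network with $\dim S=1$. Then, with $\sigma$ ranging over the words of $G$:
\begin{enumerate}
\item $\capN(G)=\max_\sigma\runs(\sigma)$.
\item $\capS(G)=\max_\sigma\runs^-(\sigma)$.
\item If $\rho=0$ and $\sum_{i\in L}w_i=\sum_{j\in R}w_j=0$, then $\capP(G)=\infty$. In all other cases, $\capP(G)=\capN(G)$.
\end{enumerate}
\end{theorem}

\noindent The proof is in Section~\ref{sec:proof-main}.

\begin{example}
For $\{A\lra B,~2A+B\to3A\}$, take $v=(1,-1)$. Then $w=(1,1)$, and the only word is $(-1,1,-1,0)$. So there are up to three positive steady states, two of them stable. For $\{A\to B,~2A+B\lra3A\}$, the word is $(0,1,-1,-1)$, which gives two steady states, one of them stable. This explains the contrast between these two networks that was observed in~\cite{JS}. Next, consider
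\[
\{B+3C\lra A+2B+2C,\quad 2A+C\lra3A+B\},
\]
with $v=(1,1,-1)$. One opposing pair has $w=(1,-2,-1)$, and listing $A$ before $B$ gives the word $(-1,1,-1,1,-1)$. This network therefore admits five positive steady states, three of them stable, and no more.
\end{example}

\begin{remark}
For $\rho=0$, we recover the criterion for nondegenerate multistationarity in \cite[Theorem~5.2]{JS}. The entries of a word are partial sums of the numbers $u_i:=\sign(v_i)w_i$, so two runs require $u_i$'s of both signs. This is the zigzag condition of~\cite{JS}. Assume that it holds. If both $L$ and $R$ contain nonzero $u_i$'s, start the two orderings with terms of opposite signs. Otherwise, all nonzero terms lie in one of these sets. If their total is nonzero, start with a term whose sign is opposite to that of the total. If their total is zero and two of them have the same sign, put these two first and last. In each case we get at least two runs. There remains the case of exactly two nonzero terms, which cancel. Then every word has one run; this is the exception of slope $-1$ in~\cite{JS}.
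\end{remark}

\begin{corollary}[Sharp bounds in terms of the number of species]\label{cor:bound}
Among 2-edge networks with $s$ species, the largest value of $\capN(G)$ is $s$ if $\rho=0$, is $s+1$ if $\rho=1$, and is $2\lceil s/2\rceil+1$ if $\rho=2$.
\end{corollary}

\begin{proof}
A word has at most $s+\rho$ nonzero entries, and if $\rho=2$ it has an odd number of runs. For sharpness, note that for $v=(1,\dots,1)$, every $w\in\Z^s$ is a reactant difference: use $y+w\to y+w+2v$ and $y\to y-v$, where $y$ has large coordinates, and add $\rho$ reverse reactions. Take $w=(1,-2,2,-2,\dots)$, whose partial sums are $1,-1,1,-1,\dots$. If $\rho=1$, let the backward reaction be the reversible one.
\end{proof}

The next result answers \cite[Question~6.2]{JS}. Part~1 was known, in the form of explicit inequalities, when $\capP(G)<\infty$~\cite{LiangTZ}.

\begin{corollary}[Classification of multistable networks with two possibly reversible reactions]\label{cor:multistable}
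Let $G$ be a consistent 2-edge network with $\dim S=1$.
\begin{enumerate}
\item If $\rho=0$, then $G$ is multistable if and only if some word has a subsequence with signs $(-,+,-)$.
\item If $\rho=1$, let $v$ be the vector of the irreversible reaction. Then $G$ is multistable if and only if
\begin{enumerate}[(a)]
\item $w_i>0$ and $w_j>0$ for some $i\in L$ and $j\in R$, or
\item for $K=L$ or $K=R$, some $i\in K$ satisfies $0<w_i<\sum_{k\in K}\max\{-w_k,0\}$.
\end{enumerate}
\item If $\rho=2$, then $G$ is multistable if and only if it is multistationary, and this holds if and only if $v_iw_i>0$ for some opposing pair and some species $i$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part~1 is immediate. In part~2, every word has $\sigma_0=-1$ and $\sigma_{m+1}=0$. So $G$ is multistable exactly when, in some word, a positive entry precedes a negative one. The first can come from $L$ and the second from $R$ exactly when (a) holds. Both can come from the same set $K$ exactly when there are subsets $K_1\subset K_2\subseteq K$ with $\sum_{K_1}w_k>0>\sum_{K_2}w_k$. Given such subsets, any $i\in K_1$ with $w_i>0$ satisfies (b). Given (b), take $K_1=\{i\}$ and $K_2=\{i\}\cup\{k\in K\mid w_k<0\}$.

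In part~3, every word begins and ends with $-1$. So it has two or more negative runs if it has a positive entry, and a single run otherwise. Some word has a positive entry exactly when some $v_iw_i$ is positive.
\end{proof}

The maximum in Theorem~\ref{thm:main} is over many orderings. Unless ${\rm P}={\rm NP}$, it cannot be replaced by a formula that can be evaluated in polynomial time:

\begin{corollary}\label{cor:NP}
For networks with two irreversible reactions and $s$ species, with coefficients written in binary, it is NP-complete to decide whether $\capN(G)=s$.
\end{corollary}

\begin{proof}
A word with $s$ runs is a certificate. For hardness, we reduce from the partition problem~\cite{Karp}: given positive integers $a_1,\dots,a_n\le b$ with sum $2b$, does some subset have sum $b$? Let $M:=2b+2$, and consider the list
\[
2b+1,\quad 2b,\quad -2a_1,\quad\dots,\quad-2a_n .
\]
Take $v=(1,\dots,1)$. Let $w$ have $n+3$ coordinates equal to $M$, and one coordinate $-(M+d)<0$ for each of the $n+2$ terms $d$ of the list. A word with $s=2n+5$ runs must use the positive and negative coordinates alternately, beginning with $M$. The partial sums are then $M,-D_1,M-D_1,-D_2,M-D_2,\dots$, where the $D_k$ are the partial sums of an ordering of the list. So $\capN(G)=s$ exactly when the list has an ordering with $1\le D_k\le2b+1$ for all $k$. In such an ordering, $2b+1$ comes first, and $2b$ is added when the partial sum equals~$1$. Hence the $a_i$'s used in between sum to $b$. Conversely, a subset with sum $b$ gives such an ordering.
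\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

We first rewrite the steady-state equation. Fix a class $x=c+zv$, $z\in I$, and an opposing pair
\[
y^+\to y^++v^+,\qquad y^-\to y^--v^- .
\]
Here $v^+$ and $v^-$ are integer vectors that are positive multiples of $v$. The function in~\eqref{eq:g} is
\[
g=F_+-F_-,\qquad F_+:=k_+\,x^{y^+}\big(1-b\,x^{v^+}\big),\qquad F_-:=k_-\,x^{y^-}\big(1-a\,x^{-v^-}\big).
\]
The constants $k_\pm$ are positive. The constant $a$ is positive if the backward reaction is reversible and is zero otherwise, and the same holds for $b$ and the forward reaction. All such values of $k_\pm,a,b$ arise from some rate constants.

On $I$, the function $\log x^v$ has derivative $\sum_i v_i^2/x_i>0$, and it increases from $-\infty$ to $+\infty$. Hence $F_-$ is positive exactly to the right of a point $z_-$, and $F_+$ is positive exactly to the left of a point $z_+$. If $a>0$, then $z_-\in I$ is the only zero of $F_-$; otherwise $z_-=\inf I$. Similarly, if $b>0$, then $z_+\in I$ is the only zero of $F_+$; otherwise $z_+=\sup I$.

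Suppose that $z_-<z_+$. Then $g$ has no zeros in $I$ outside $J:=(z_-,z_+)$. On $J$, define
\begin{equation}\label{eq:H}
H:=\log\frac{F_+}{F_-}=C+h+E_--E_+,
\end{equation}
where $C:=\log(k_+/k_-)$ and
\[
h:=\log x^w,\qquad E_-:=-\log\big(1-a\,x^{-v^-}\big),\qquad E_+:=-\log\big(1-b\,x^{v^+}\big).
\]
As $g=(e^H-1)F_-$, the positive steady states are the zeros of $H$, and $g'$ and $H'$ have the same sign at each of them. Moreover,
\begin{equation}\label{eq:ends}
H\to+\infty\text{ at }z_-\text{ if }a>0,\qquad H\to-\infty\text{ at }z_+\text{ if }b>0 .
\end{equation}

Species with $v_i=0$ contribute only constant factors. Given orderings of $L$ and $R$, we rename the remaining species as follows: $i_1,\dots,i_l$ become $0,\dots,l-1$, and $j_1,\dots,j_{m-l}$ become $m,m-1,\dots,l+1$. The index $l$ is not used, and we set $x_l:=1$. Then
\begin{equation}\label{eq:sigma}
\sigma_k=w_0+\dots+w_{k-1}\quad(1\le k\le l),\qquad\sigma_k=-(w_k+\dots+w_m)\quad(l<k\le m).
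\end{equation}
For $i\in L\cup R$, write $x_i=v_i(z-p_i)$. The points $p_i$ lie to the left of $I$ for $i\in L$, and to its right for $i\in R$.

\begin{lemma}[Rule of signs]\label{lem:upper}
Assume that $z_-<z_+$ and $H\not\equiv0$. Order $L$ and $R$ so that $p_0\ge\dots\ge p_{l-1}$ and $p_{l+1}\ge\dots\ge p_m$, and let $\sigma$ be the resulting word. Then $H$ has at most $\runs(\sigma)$ zeros, and at most $\runs^-(\sigma)$ of them satisfy $H'<0$.
\end{lemma}

\begin{proof}
If $\sigma=0$, then $H$ is a nonzero constant. So let $\runs(\sigma)=n+1\ge1$. Choose signs $\ep_0,\dots,\ep_{m+1}\in\{\pm1\}$ with $\ep_k\sigma_k\ge0$ for all $k$ and with exactly $n$ sign changes. Then $\ep:=\ep_{m+1}=(-1)^n\ep_0$ is the sign of the last run. Define
\[
\Pi(z):=\prod_{0\le k\le m,~\ep_k\ne\ep_{k+1}}x_k(z).
\]
This polynomial has degree at most $n$ and is positive on $I$. We claim that
\begin{equation}\label{eq:claim}
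\ep\,(\Pi H)^{(n+1)}\ge0\quad\text{on }J .
\end{equation}
We check this for each term of~\eqref{eq:H}. The constant $C$ contributes zero.

\emph{The term $h$.} For $1\le k\le m$, let $I_k:=(p_k,p_{k-1})$, where $p_l$ is read as $-\infty$ in $I_l$ and as $+\infty$ in $I_{l+1}$. Some of these intervals may be empty. By~\eqref{eq:sigma},
\[
h'(z)=\sum_{i\ne l}\frac{w_i}{z-p_i}=\sum_{k=1}^m\sigma_k\int_{I_k}\frac{dp}{(p-z)^2}.
\]
So, for a fixed $z_*\in I$,
\[
h(z)=h(z_*)+\sum_{k=1}^m\sigma_k\int_{I_k}\Big(\frac1{p-z}-\frac1{p-z_*}\Big)\,dp .
\]
The integrand and its $z$-derivatives are $O(p^{-2})$, locally uniformly in $z$, so we may differentiate under the integral sign. Also, $(\Pi(z)-\Pi(p))/(p-z)$ is a polynomial in $z$ of degree less than $n$. Therefore
\[
(\Pi h)^{(n+1)}(z)=(n+1)!\sum_{k=1}^m\sigma_k\int_{I_k}\frac{\Pi(p)}{(p-z)^{n+2}}\,dp .
\]
Let $p\in I_k$. If $k\le l$, then $p<z$, and $x_i(p)<0$ exactly for $i<k$. So the integrand has sign $\ep_0\ep_k(-1)^n=\ep\ep_k$. If $k>l$, then $p>z$, and $x_i(p)<0$ exactly for $i\ge k$. So the integrand again has sign $\ep_k\ep_{m+1}=\ep\ep_k$. Since $\ep_k\sigma_k\ge0$, we obtain $\ep\,(\Pi h)^{(n+1)}\ge0$.

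\emph{The term $E_-$.} We may assume that $a>0$, so that $\ep_0=-1$ and $\ep=(-1)^{n+1}$. We have
\[
\Pi E_-=\sum_{q\ge1}\frac{a^q}{q}\,\Pi\,x^{-qv^-}.
\]
The series converges uniformly in a complex neighborhood of each point of $J$, so it can be differentiated term by term. Each $x_i$ occurs at most once in $\Pi$, and $v^-_i\ge1$ for $i\in L$, because $v^-$ is an integer vector. Hence $\Pi\,x^{-qv^-}$ is a positive constant times a product of factors $1/x_i$ with $i\in L$ and factors $x_j$ with $j\in R$. Each such factor $\varphi$ satisfies $(-1)^d\varphi^{(d)}\ge0$ on $I$ for all $d\ge0$. By the Leibniz rule, so does the product. Thus $\ep\,(\Pi E_-)^{(n+1)}\ge0$.

\emph{The term $-E_+$.} We may assume that $b>0$, so that $\ep=-1$. Now $\Pi E_+=\sum_{q\geq 1}(b^q/q)\,\Pi\,x^{qv^+}$. Each term is a positive constant times a product of factors $x_i$ with $i\in L$ and factors $1/x_j$ with $j\in R$. All derivatives of these factors are nonnegative. Thus $\ep\,(-\Pi E_+)^{(n+1)}\ge0$, and~\eqref{eq:claim} is proved.

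Suppose that $H$ has $n+2$ zeros. By Rolle's theorem, $(\Pi H)^{(n)}$ has two zeros. This function is monotone by~\eqref{eq:claim}, and it is analytic, so it vanishes identically. Then $\Pi H$ is a polynomial of degree less than $n$ with $n+2$ zeros, which contradicts $H\not\equiv0$. So $H$ has at most $n+1$ zeros.

Finally, let $k$ be the number of zeros with $H'<0$. Between two consecutive such zeros lies another zero, so $2k-1\le n+1$. If $2k\le n+1$, then $k\le\runs^-(\sigma)$, because runs alternate in sign. Otherwise $H$ has exactly $n+1=2k-1$ zeros $z_1<\dots<z_{n+1}$, and $H'(z_{n+1})<0$. For $z$ slightly larger than $z_{n+1}$, the divided difference of $\Pi H$ at $z_1,\dots,z_{n+1},z$ is
\[
\frac{\Pi(z)H(z)}{(z-z_1)\cdots(z-z_{n+1})}<0 .
\]
It equals $(\Pi H)^{(n+1)}(\zeta)/(n+1)!$ for some $\zeta\in J$, so $\ep=-1$ by~\eqref{eq:claim}. Thus the last of the $2k-1$ runs is negative, and $\runs^-(\sigma)=k$.
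\end{proof}

\begin{lemma}[Every word is realized]\label{lem:lower}
For every word $\sigma$ of $G$, there are rate constants and a compatibility class with at least $\runs(\sigma)$ nondegenerate positive steady states, at least $\runs^-(\sigma)$ of which are exponentially stable.
\end{lemma}

\begin{proof}
Assume that $\sigma\ne0$, and use the opposing pair and the orderings that define $\sigma$. Let $n$ be the number of runs of the inner part $(\sigma_1,\dots,\sigma_m)$. Choose real numbers $\tau_0<\dots<\tau_m$ such that the sum of $|\sigma_k|(\tau_k-\tau_{k-1})$ over each of these $n$ runs equals $2$. For $M>0$, consider the class through the positive point $c$ with
\[
c_k:=\frac{v_k}{e^{M\tau_l}-e^{M\tau_k}}\qquad(0\le k\le m,~k\neq l),
\]
and with coordinate $1$ for the species outside $L\cup R$. For $\tau\in\R$, let $z(\tau):=-1/(e^{M\tau}+e^{M\tau_l})$. This is an increasing function of $\tau$, and its values lie in $I$ because
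\[
x_k(z(\tau))=c_k\,\frac{e^{M\tau}+e^{M\tau_k}}{e^{M\tau}+e^{M\tau_l}}>0 .
\]
As $M\to\infty$, we have
\[
\frac{h(z(\tau))-\log c^w}{M}~\longrightarrow~\phi(\tau):=\sum_{k\ne l}w_k\big(\max\{\tau,\tau_k\}-\max\{\tau,\tau_l\}\big).
\]
By~\eqref{eq:sigma}, the function $\phi$ has slope $\sigma_k$ on $[\tau_{k-1},\tau_k]$. So it rises by $2$ across each positive run of the inner part and falls by $2$ across each negative one. Hence, for large $M$ and suitable $C$, there are points $z_0<\dots<z_n$ in $I$ at which $C+h$ is nonzero and alternates in sign. The change from $z_{k-1}$ to $z_k$ is from $+$ to $-$ exactly when the $k$-th inner run is negative. If $n=0$, we are free to choose the sign of $C+h(z_0)$; we make it negative if $\sigma_0=-1$, and positive otherwise.

Now take whichever of $a,b$ must be positive so small that $z_0,\dots,z_n\in J$ and that $H$ has the same signs as $C+h$ at these points. If $\sigma_0=-1$ and its run contains no inner entry, then $H(z_0)<0$. If $\sigma_{m+1}=-1$ is a run by itself, then $H(z_n)>0$. In each of these cases, \eqref{eq:ends} gives one more change of sign from $+$ to $-$. Thus $H$ has a change of sign for every run of $\sigma$, and this change is from $+$ to $-$ if the run is negative.

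The analytic function $H-C$ has only countably many critical values. So, after a small change of $C$, all zeros of $H$ are simple. Each change of sign then yields a simple zero, and each change from $+$ to $-$ yields one with $H'<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bounds in parts~1 and~2 are Lemma~\ref{lem:lower}. For the upper bounds, fix rate constants and a class. The inequality $z_-\ge z_+$ can hold only if $\rho=2$. If $z_-=z_+$, then this point is the only zero of $g$, while every word has a negative run. If $z_->z_+$, we pass to the other opposing pair. This replaces $(F_+,F_-)$ by $(-F_-,-F_+)$, and so it exchanges $z_-$ and $z_+$. We may therefore assume that $z_-<z_+$. If $H\equiv0$, then no steady state in the class is nondegenerate. Otherwise Lemma~\ref{lem:upper} applies. This proves parts~1 and~2. It also shows that $\capP(G)=\capN(G)$ unless $H\equiv0$ for some parameters, in which case $\capP(G)=\infty$.

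If $H\equiv0$, then $\rho=0$ by~\eqref{eq:ends}, and $\sum_iw_i/(z-p_i)\equiv0$. The points $p_i$ from $L$ are distinct from those from $R$, so summing residues gives $\sum_Lw_i=\sum_Rw_j=0$. Conversely, suppose that $\rho=0$ and that both sums vanish. Choose the class with $p_i=-1$ for all $i\in L$ and $p_j=1$ for all $j\in R$. Then $h$ is constant, so $H\equiv0$ for a suitable $C$.
\end{proof}

\section{Networks that violate the nondegeneracy conjecture}\label{sec:conj}

The networks of Section~\ref{sec:two} satisfy Conjecture~\ref{conj}, as they must by~\cite{TZ}. We now show that larger networks need not.

\subsection{Main result}

\begin{theorem}[Classification of pairs of capacities]\label{thm:pairs}
Let $n$ and $N$ be nonnegative integers. The following are equivalent:
\begin{enumerate}[(1)]
\item Some network $G$ has $\capN(G)=n$ and $\capP(G)=N$.
\item Some at-most-bimolecular network $G$ has $\capN(G)=n$ and $\capP(G)=N$.
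\item Either $n=N\le1$, or $2\le n\le N$.
\end{enumerate}
In particular, Conjecture~\ref{conj} is false, even for at-most-bimolecular networks.
\end{theorem}

The following example shows the mechanism; the proof is in Section~\ref{sec:proof-pairs}.

\begin{example}\label{ex:model}
For fixed $t$, consider the map
\[
(\xi,\eta)\mapsto(U,V)=\big(\xi^2+\eta^2,~t(\xi^2+\eta^2)+\eta^3\big).
\]
Its fibers have at most two points, and its image is the thin region $|V-tU|\le U^{3/2}$. For $N$ different values of $t$, these regions all contain the origin, but near the origin they are otherwise disjoint. So the $N$ maps together give $N$ degenerate preimages of the origin, and at most two preimages of any nearby point. We will join $N$ such maps into a single map, whose fibers are the sets of positive steady states of a network.
\end{example}

\subsection{Proof of Theorem~\ref{thm:pairs}}\label{sec:proof-pairs}

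\begin{definition}
Let $P\subset\R^d$ be a nonempty bounded set defined by finitely many strict affine inequalities with rational coefficients. A function on $P$ is \emph{logarithmic} if it is a real constant plus a rational linear combination of functions $\log\ell$, where each $\ell$ is an affine function with rational coefficients that is positive on $P$. A map $\Phi\colon P\to\R^d$ is \emph{logarithmic} if its coordinates are. A point of $P$ is \emph{regular} if $d\Phi$ is invertible there.
\end{definition}

Our first lemma is Gale duality~\cite{BS,BF}, read backwards.

\begin{lemma}\label{lem:realize}
For every logarithmic map $\Phi\colon P\to\R^d$, there is a network $G$ with $S=\R^s$ such that $\capP(G)$ is the maximum number of points in a fiber of $\Phi$, and $\capN(G)$ is the maximum number of regular points in a fiber.
\end{lemma}

\begin{proof}
Let $\ell_1,\dots,\ell_s$ list the affine functions that define $P$ and those that occur in $\Phi$. Thus $P$ is the set where all $\ell_i$ are positive. After translating and scaling $\Phi$, we have $\Phi_j=\sum_i\beta_{ji}\log\ell_i$ with $\beta_j=(\beta_{j1},\dots,\beta_{js})\in\Z^s$. As $P$ is bounded and nonempty, the affine map $\ell=(\ell_1,\dots,\ell_s)\colon\R^d\to\R^s$ is injective. Its image has the form
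\[
\Lambda=\Big\{u\in\R^s~\Big|~\gamma_0+\sum_{i=1}^su_i\gamma_i=0\Big\},
\]
where $\gamma_0,\dots,\gamma_s\in\Z^{s-d}$ and $\gamma_1,\dots,\gamma_s$ span $\R^{s-d}$. Also, $\ell(P)=\Lambda\cap\R^s_{>0}$.

Let $e_1,\dots,e_s$ be the standard basis of $\R^s=\R^d\times\R^{s-d}$, let $e_0:=0$, and let $y$ be a complex with sufficiently large coordinates. Let $G$ consist of the following distinct reactions, for $0\le i\le s$ and $1\le j\le d$:
\[
y+e_i\xrightarrow{\kappa_i}y+e_i+(0,\gamma_i),\qquad y+\beta_j\xrightarrow{\kappa_j'}y+\beta_j+e_j,\qquad y\xrightarrow{\kappa_j''}y-e_j .
\]
(If $\gamma_i=0$, omit that reaction and put $\kappa_i:=1$.) Then $S=\R^s$, and
\[
f_\kappa(x)=x^y\Big(\kappa_1'x^{\beta_1}-\kappa_1'',~\dots,~\kappa_d'x^{\beta_d}-\kappa_d'',~~\kappa_0\gamma_0+\sum_{i=1}^s\kappa_ix_i\gamma_i\Big).
\]
In the coordinates $u_i:=\kappa_ix_i/\kappa_0$, the positive steady states are the points $u\in\ell(P)$ with $\log u^{\beta_j}=K_j$ for all $j$. Here $K\in\R^d$ depends only on the rate constants, and it takes every value as they vary. So $\ell$ identifies $\Phi^{-1}(K)$ with the set of positive steady states. At a steady state, the kernel of $df_\kappa$ consists of the vectors tangent to $\Lambda$ on which all the differentials $d\log u^{\beta_j}$ vanish. It is therefore isomorphic to the kernel of $d\Phi$.
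\end{proof}

Splitting a reaction into elementary steps is a familiar device (see, e.g.,~\cite{Wilhelm,FW}). We need a version that preserves both capacities exactly.

\begin{lemma}\label{lem:bimolecular}
For every network $G$ with $S=\R^s$, there is an at-most-bimolecular network $G'$ with $\capP(G')=\capP(G)$ and $\capN(G')=\capN(G)$.
\end{lemma}

\begin{proof}
Write a reaction $y\to y'$ of $G$ as $X_{i_1}+\dots+X_{i_p}\to X_{j_1}+\dots+X_{j_q}$, with repetitions allowed. Introduce new species $W_0,\dots,W_p$ and $Z_0,\dots,Z_{p+q}$, used for this reaction only, and replace the reaction by
\begin{gather*}
0\lra W_0,\qquad W_{k-1}+X_{i_k}\lra W_k\quad(1\le k\le p),\qquad W_p\to W_p+Z_0,\\
Z_{k-1}+X_{i_k}\to Z_k\quad(1\le k\le p),\qquad Z_{p+k-1}\to Z_{p+k}+X_{j_k}\quad(1\le k\le q),\qquad Z_{p+q}\to0 .
\end{gather*}
Doing this for every reaction gives $G'$. The vectors of the irreversible reactions above sum to $y'-y$. So the stoichiometric subspace of $G'$ contains the unit vectors of the old species, and hence, successively, those of the new ones. Thus $G'$, like $G$, has only one compatibility class.

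Let $\nu_k$ be the net rate of the reversible pair that forms $W_k$, and put $\nu_{p+1}:=0$. Let $\mu_k$ be the rate of the reaction that consumes $Z_k$, and let $\mu_{-1}$ be the rate of $W_p\to W_p+Z_0$. The concentrations of $W_k$ and $Z_k$ have derivatives $\nu_k-\nu_{k+1}$ and $\mu_{k-1}-\mu_k$. After invertible row operations, the steady-state equations of these species are therefore $\nu_k=0$ and $\mu_k=\mu_{-1}$, for all $k$. For fixed $x\in\R^s_{>0}$, this is a triangular linear system in the new concentrations, with nonzero diagonal. Its unique solution is positive and satisfies $\mu_{-1}=\kappa x^y$. Here $\kappa$ depends only on the new rate constants, and it can take any positive value. At this solution, the new reactions contribute $\kappa x^y(y'-y)$ to $dx/dt$.

Hence eliminating the new species turns the steady-state equations of $G'$ into $f_\kappa(x)=0$, and it gives a bijection between the positive steady states. In the Jacobian matrix of $G'$, the block of the new species is invertible, and its Schur complement is $df_\kappa(x)$. So the bijection preserves degeneracy and nondegeneracy.
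\end{proof}

It remains to construct a logarithmic map with the right fibers. The next lemma will select the $N$ values of $t$ in Example~\ref{ex:model}.

\begin{lemma}\label{lem:selector}
For every $N\ge1$, there are a rational number $T>2$ and a logarithmic map $\Sigma(t,u)$ from $Q:=(2,T)\times(\frac12,1)$ to $\R^2$ such that:
\begin{enumerate}[(i)]
\item every point of $Q$ is regular;
\item distinct points $(t,u)$ and $(t',u')$ of a fiber satisfy $|t-t'|>1$; and
\item the largest fiber has exactly $N$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a rational $T$ with $2\pi(N-1)<T-2<2\pi N$, and then $\Delta\in(1,2\pi)$ with $N\Delta>T-2$. For a $C^1$ curve $\gamma\colon[1,T+1]\to\R^2$, define
\[
\Sigma_\gamma(t,u):=\gamma(t+u)+\gamma(t-u)\quad\text{on }\overline Q .
\]
For the circle $\gamma_*(t)=(\cos t,\sin t)$, we get $\Sigma_{\gamma_*}=2\cos u\,(\cos t,\sin t)$. This map is regular on $\overline Q$. Two points lie in the same fiber exactly when $u=u'$ and $t-t'\in2\pi\Z$, so some fiber has $N$ points in $Q$.

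Let $\gamma$ be sufficiently close to $\gamma_*$ in the $C^1$ norm. Then $\Sigma_\gamma$ is regular on $\overline Q$, and by the implicit function theorem it has a fiber with at least $N$ points in $Q$. We claim that distinct points of any fiber satisfy $|t-t'|>\Delta$. If not, there are curves $\gamma_k\to\gamma_*$ and points $a_k\ne b_k$ of $\overline Q$ with $\Sigma_{\gamma_k}(a_k)=\Sigma_{\gamma_k}(b_k)$, whose first coordinates differ by at most $\Delta$. Along a subsequence, $a_k$, $b_k$, and $(a_k-b_k)/|a_k-b_k|$ converge. The first two limits coincide, because $\Delta<2\pi$. The third is then a unit vector in the kernel of $d\Sigma_{\gamma_*}$, which is impossible. This proves the claim. As $N\Delta>T-2$, no fiber has $N+1$ points. So $\Sigma_\gamma$ satisfies (i)--(iii).

Finally, we can choose $\gamma$ so that $\Sigma_\gamma$ is logarithmic. Consider the closed linear span in $C[1,T+1]$ of the functions $1/(t+p)$, for $p=1,2,\dots$. It contains every power $t^k$, by induction on $k\geq0$. Indeed, $pt^k/(t+p)$ is a linear combination of $1/(t+p)$ and lower powers of $t$, and it tends uniformly to $t^k$ as $p\to\infty$. By the Weierstrass theorem, the rational linear combinations of the $1/(t+p)$ are therefore dense. Integrating, we can approximate each coordinate of $\gamma_*$ in the $C^1$ norm by a constant plus a rational linear combination of the functions $\log(t+p)$.
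\end{proof}

Next we give a logarithmic version of the map in Example~\ref{ex:model}. Let
\[
\chi(\theta):=\log\frac{(1+\theta)(2-\theta)^2}{(1-\theta)(2+\theta)^2}=\frac{\theta^3}2+O(\theta^5),
\]
and define
\begin{align*}
U&:=-\log(1-\xi^2)-\log(1-\eta^2),\\
V&:=-\log(1-\xi^2/t^2)-\log(1-\eta^2/t^2)+\chi(2\eta+\xi)+\chi(2\eta-\xi).
\end{align*}
Since $1-\xi^2/t^2=(t-\xi)(t+\xi)/t^2$, and similarly for the other terms, these functions are logarithmic on $(2,T)\times(-\delta,\delta)^2$ for every rational $\delta\in(0,\frac13)$. Note that $U\ge\xi^2+\eta^2$, and that $U=V=0$ when $\xi=\eta=0$.

\begin{lemma}\label{lem:thin}
Let $\Sigma$ be as in Lemma~\ref{lem:selector}. For sufficiently small rational $\delta>0$, the logarithmic map $\Psi(t,u,\xi,\eta):=(\Sigma,U,V)$ on $Q\times(-\delta,\delta)^2$ has the following properties:
\begin{enumerate}[(i)]
\item A point is regular if and only if $\xi\ne0$.
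\item The fibers with $U=0$ lie in $\{\xi=\eta=0\}$, and the largest of them has exactly $N$ points.
\item Any two points of a fiber with $U>0$ differ at most in the sign of $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (ii) follows from Lemma~\ref{lem:selector}(iii). The function $V$ is analytic and even in $\xi$. Hence it is an analytic function of $(t,\xi^2,\eta)$, for $t\in[2,T]$ and small $\xi,\eta$. Substituting $\xi^2=1-e^{-U}/(1-\eta^2)$, we write $V=\wt V(t,U,\eta)$, with $\wt V$ analytic near $[2,T]\times\{(0,0)\}$. Give $\xi$ and $\eta$ weight~$1$ and $U$ weight~$2$. Up to terms of weight at least~$4$, we have $\xi^2\equiv U-\eta^2$ and
\[
V\equiv\frac{\xi^2+\eta^2}{t^2}+8\eta^3+6\xi^2\eta\equiv\frac U{t^2}+6U\eta+2\eta^3 .
\]
Therefore, as $U\to0^+$, uniformly for $t\in[2,T]$ and $|\eta|\le\sqrt U$,
\[
\frac{\wt V}{U}=\frac1{t^2}+O(U^{1/2}),\qquad\frac{\partial\wt V}{\partial\eta}=6U+6\eta^2+O(U^{3/2}).
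\]
Choose $\delta$ so small that, for all positive values that $U$ takes on $(-\delta,\delta)^2$,
\begin{equation}\label{eq:thin}
\Big|\frac{\wt V}U-\frac1{t^2}\Big|<\frac1{T^3}\quad\text{and}\quad\frac{\partial\wt V}{\partial\eta}>0\qquad\text{for }t\in[2,T],~|\eta|\le\sqrt U .
\end{equation}

The Jacobian determinant of $\Psi$ is $\det(d\Sigma)\cdot\frac{2\xi}{1-\xi^2}\cdot\frac{\partial\wt V}{\partial\eta}$, which gives (i). For (iii), take two points of a fiber with $U>0$. If their coordinates $(t,u)$ and $(t',u')$ differ, then $|t-t'|>1$ by Lemma~\ref{lem:selector}(ii). Hence $|t^{-2}-t'^{-2}|\geq2/T^3$. As $V/U$ is the same at both points, this contradicts the first inequality in~\eqref{eq:thin}. So $(t,u)$ is constant on the fiber. By the second inequality, $\eta$ is constant too, and then $U$ determines $\xi^2$.
\end{proof}

Lemmas~\ref{lem:realize} and~\ref{lem:thin} already refute Conjecture~\ref{conj}: take $N\ge3$. To obtain every value of $n$, we combine $\Psi$ with a network from Section~\ref{sec:two}.

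\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
The implication (2)$\Rightarrow$(1) is trivial.

For (1)$\Rightarrow$(3), we have $n\le N$. By Lemma~\ref{lem:FHP}, it suffices to show that $N\ge1$ implies $n\ge1$. The derivative of $f_\kappa(x)$ with respect to $\kappa$ maps onto $S$. So the positive pairs $(\kappa,x)$ with $f_\kappa(x)=0$ form a manifold, which is nonempty if $N\ge1$. On it, consider the map $(\kappa,x)\mapsto(\kappa,x+S)$. Its fibers are the sets of positive steady states in a class, and the kernel of its differential is isomorphic to the kernel of $df_\kappa(x)|_S$. If $n=0$, this kernel is nonzero everywhere. Near a point where the rank of the map is maximal, the rank is constant, so the fiber through that point has positive dimension. This contradicts $N<\infty$.

For (3)$\Rightarrow$(2), the networks $\{0\to A\}$ and $\{0\lra A\}$ settle the cases $n=N\le1$. So let $2\le n\le N$. Let $w=(1,-2,2,\dots)\in\Z^n$, and consider
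\[
h(z)=\sum_{i=1}^nw_i\log(c_i+z).
\]
The level sets of $h$ are the sets of positive steady states of the network with $\rho=0$ in the proof of Corollary~\ref{cor:bound}. As $\sum_iw_i=\pm1$, Theorem~\ref{thm:main} shows that $h$ takes no value more than $n$ times. It also shows that, for suitable $c$, some value is taken at $n$ points with $h'\ne0$. The latter condition is open, so we may take $c$ rational. After a shift of $z$, the domain of $h$ is $(0,\infty)$. Since $h'$ is a nonzero rational function, there is an integer $D$, larger than these $n$ points, such that $h$ is injective on $(D,\infty)$.

Let $\Psi$ be as in Lemma~\ref{lem:thin}. Define $P\subset\R^6$, with coordinates $(t,u,\xi,\eta,z,\lambda)$, by
\[
(t,u)\in Q,\qquad|\eta|<\delta,\qquad|\lambda|<1,\qquad\delta\lambda<\xi<\delta,\qquad(1-\lambda)D<z<2D .
\]
On $P$, consider the logarithmic map
\[
\Phi:=\big(\Psi(t,u,\xi,\eta),~h(z),~\log(1+\lambda)\big).
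\]
A point is regular exactly when $\xi\ne0$ and $h'(z)\ne0$. The coordinate $\lambda$ is constant on each fiber, and we distinguish two cases.

If $\lambda<0$, then $z>D$, so $z$ is constant on the fiber. By Lemma~\ref{lem:thin}, the fiber has at most $N$ points, and at most two of them are regular. The value $\xi=0$ is allowed in this case, so some fiber has exactly $N$ points.

If $\lambda\ge0$, then $\xi>0$, so $(t,u,\xi,\eta)$ is constant on the fiber by Lemma~\ref{lem:thin}(iii). Hence the fiber has at most $n$ points. For $\lambda$ close to $1$, the range of $z$ contains the $n$ points chosen above, so some fiber has $n$ regular points.

Thus the maximum number of points in a fiber of $\Phi$ is $N$, and the maximum number of regular points is $n$. Lemmas~\ref{lem:realize} and~\ref{lem:bimolecular} now give the required network.
\end{proof}

\section{Discussion}\label{sec:discussion}

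Theorem~\ref{thm:main} answers Question~\ref{q:main} for every network with two possibly reversible reactions. Its proof uses the fact that the reactants of a reversible pair differ by an integer vector parallel to $v$. This is what fixes the signs of the derivatives of $\Pi E_\pm$ in Lemma~\ref{lem:upper}. A third reaction in general position has no such property, and our argument does not cover it.

\begin{question}
What are $\capN(G)$ and $\capS(G)$ for a network with three irreversible reactions and a one-dimensional stoichiometric subspace?
\end{question}

Theorem~\ref{thm:pairs} shows that, beyond two steady states, nondegeneracy does not follow from a count and must be checked separately. This matters for the results that lift steady states from small networks to larger ones, since they assume nondegeneracy. Our counterexamples are not small, however: they rely on the approximation in Lemma~\ref{lem:selector}, and we have not estimated their size. On the other hand, the conjecture holds when $\dim S=1$~\cite{TZ}.

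\begin{question}
What is the smallest value of $\dim S$ for which Conjecture~\ref{conj} fails? Does the conjecture hold for networks with two species?
\end{question}

\end{document}
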